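\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\nP}{\mathbb{P}}
\newcommand{\nQ}{\mathbb{Q}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title[Secant varieties of curves]{A short proof of the Ein--Niu--Park theorem\\ on secant varieties of curves}
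\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ein, Niu and Park proved that the $k$-th secant variety of a linearly normal curve of genus $g$ and degree at least $2g+2k+1+p$ is normal, Du Bois and arithmetically Cohen--Macaulay, and has property $N_{k+2,p}$. They also determined its regularity and the type of its singularities. We give a short proof of all these statements under the same degree bound. The syzygies are computed first, by a formula that expresses each graded Betti number as the dimension of one cohomology group on a symmetric product of the curve. The two vanishing theorems that are needed both come from the fact that special divisors move in dimension at most $g-1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent The ground field $\Bbbk$ is algebraically closed and has characteristic zero. Consider a nonsingular projective curve of genus $g$, embedded by a very ample line bundle $L$:
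$$
C\subseteq \nP(H^0(C,L))=\nP^r .
$$
The $k$-planes spanned by $k+1$ points of $C$ fill out a dense subset of the \emph{$k$-th secant variety} $\Sigma_k\subseteq\nP^r$. Thus $\Sigma_0=C$.

Green \cite{Gr} showed that $C$ has property $N_{2,p}$ when $\deg L\geq 2g+1+p$, and Sidman and Vermeire \cite{SV} predicted the analogous statement for every $\Sigma_k$. Elliptic curves were treated in \cite{Fi,GBH}. For the first secant variety, normality is due to Ullery \cite{Ul} and the Du Bois property to Chou and Song \cite{CS}. The general case is given by the following two theorems of Ein, Niu and Park \cite{ENP1}.

\begin{theorem}\label{main1}
Let $k\geq 0$ and $\deg L\geq 2g+2k+1$. Then $\Sigma_k$ is normal and Du Bois. For $k\geq 1$, moreover:
\begin{enumerate}
\item $\Sigma_k$ is a log terminal Fano variety exactly when $g=0$.
\item $\Sigma_k$ is Calabi--Yau, log canonical and not log terminal exactly when $g=1$.
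\item $\Sigma_k$ carries no boundary $\Gamma$ with $(\Sigma_k,\Gamma)$ log canonical exactly when $g\geq 2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main2}
Let $k,p\geq 0$ and $\deg L\geq 2g+2k+1+p$. Then:
\begin{enumerate}
\item The homogeneous coordinate ring of $\Sigma_k$ is normal and Cohen--Macaulay.
\item Property $N_{k+2,p}$ holds for $\Sigma_k\subseteq\nP^r$.
\item The regularity of $\sO_{\Sigma_k}$ is $2k+2$ if $g\geq 1$, and is $k+1$ if $g=0$ and $\Sigma_k\neq\nP^r$.
\item Both $H^0(\omega_{\Sigma_k})$ and $K_{r-2k-1,2k+2}(\Sigma_k,\sO_{\Sigma_k}(1))$ have dimension $\binom{g+k}{k+1}$.
\end{enumerate}
\end{theorem}

\noindent We have made explicit two degenerate cases that must be excluded from the statements in \cite{ENP1}. The trichotomy requires $k\geq1$, because $\Sigma_0$ is nonsingular. For $g=0$ and $\deg L=2k+1$ one has $\Sigma_k=\nP^r$, and the regularity is $0$.

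The proof in \cite{ENP1} alternates between local and global statements, and changes both $k$ and $L$ along the way. It uses Bertram's iterated blowups \cite{Be}, the conormal bundles of the fibers of a resolution, the theorem on formal functions, a theorem of Danila, and a vanishing theorem proved by an induction modelled on Rathmann's \cite{Ra}. Its treatment of the Cohen--Macaulay property relied on a misprinted statement in the literature. The authors completed it in \cite{ENP2} in two ways, one through tangent cones and one cohomological, both resting on the results of \cite{ENP1}. See \cite{CLPS} for varieties of higher dimension.

This paper proves both theorems without those tools, and with $L$ fixed throughout. Theorem \ref{main2} is obtained with no local study of $\Sigma_k$ and no input from Hodge theory or birational geometry. The Cohen--Macaulay property is read off from the following formula. Let $E_{m,G}$ be the tautological bundle of a line bundle $G$ on the symmetric product $C_m$, and put $N_m=\det E_{m,L}$ and $Q_m=E_{m,\sO_C}/\sO_{C_m}$.

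\begin{theorem}\label{main3}
Let $k\geq0$ and $\deg L\geq 2g+2k+1$. For all integers $t,s$ with $m=t+s>0$,
$$
\dim K_{t,s}(\Sigma_k,\sO_{\Sigma_k}(1))=h^{s-k-1}\big(C_m,\wedge^{k+1}Q_m\otimes N_m\big).
$$
\end{theorem}

\noindent For $k=0$ and $s=1$ this is Voisin's description of Koszul cohomology \cite{Vo} (see also \cite{EL}). We do not know of an earlier statement for secant varieties.

To explain the argument, let $R_n$ be the homogeneous coordinate ring of $\Sigma_{n-1}$. The affine cone over $\Sigma_{n-1}$ is the image of a vector bundle $Y$ over $C_n$, and the next smaller cone is the image of a divisor $Z\subseteq Y$. A first vanishing theorem shows that $J_n=H^0(Y,\sO_Y(-Z))$ is generated in degree $n$ and has linear syzygies for $p$ steps. Its generators are visibly polynomials. This gives $R_n=H^0(Y,\sO_Y)$, hence normality, together with an exact sequence
$$
0\longrightarrow J_n\longrightarrow R_n\longrightarrow R_{n-1}\longrightarrow 0 .
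$$
By Euler's formula, $R_n\to R_{n-1}$ is zero on Koszul cohomology in positive degree. So each Betti number of $J_n$ is the sum of one of $R_n$ and one of $R_{n-1}$. This matches the decomposition $\wedge^nE_{m,\sO_C}=\wedge^nQ_m\oplus\wedge^{n-1}Q_m$, and Theorem \ref{main3} follows. A second vanishing theorem then bounds the length of the resolution of $R_n$. Each vanishing theorem is proved by deleting the special divisors and restricting to the fibers of a map. Finally, Theorem \ref{main1} requires that $(Y,Z)$ be log canonical, and this follows by comparing two Vandermonde determinants.

Several ideas are borrowed. The secant bundle is taken from \cite{Be}. The use of $Z$ and of the line bundle $A_n$ below, the statements of Proposition \ref{geometry} and Theorem \ref{van1}, and the line of argument in Subsection \ref{sub:sing} come from \cite{Be,ENP1}; all are proved here. Proposition \ref{koszulJ} is an instance of the Kempf--Weyman technique \cite[Chapter 5]{We}. Combining duality with a vanishing governed by $h^0(\omega_C)$ is Green's strategy for $k=0$, and the dual groups on symmetric products are also used in \cite{CKP}. The link between sections of $A_n$ and equations of secant varieties appears in \cite{ENP1,AP}. Lemma \ref{euler} is a form of Herzog's description of Koszul cycles by derivatives \cite{He} (compare \cite{AM,HH}), and the fact that it applies to secant ideals is the classical prolongation property (see \cite{SS}).

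Section \ref{sec:prelim} collects the general results that we use. Section \ref{sec:sym} treats symmetric products and secant bundles, and Section \ref{sec:van} contains the two vanishing theorems. The three theorems above are proved in Section \ref{sec:proofs}. Two questions are raised in Section \ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Singularities}
Our terminology for pairs is that of \cite{KM}. We quote three general results, which are needed only for Theorem \ref{main1}.

\begin{enumerate}
\item[(S1)] \cite[Proposition 5.20]{KM}. Let $\rho\colon X'\to X$ be a finite surjective morphism of normal varieties, and let $D,D'$ be $\nQ$-divisors, not necessarily effective, with $K_{X'}+D'=\rho^*(K_X+D)$. Then $(X,D)$ is log canonical if and only if $(X',D')$ is.
\item[(S2)] \cite[Theorem 1.4]{KK}. A reduced union of log canonical centers of a log canonical pair is Du Bois.
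\item[(S3)] \cite[Theorem 1.6]{KK}. Let $f\colon X'\to X$ be a proper morphism of varieties, $W\subseteq X$ a reduced closed subscheme, and $W'=f^{-1}(W)_{\mathrm{red}}$. If the natural map $I_{W|X}\to Rf_*I_{W'|X'}$ is an isomorphism and $X'$, $W'$, $W$ are Du Bois, then $X$ is Du Bois.
\end{enumerate}
The last result is stated over $\mathbb{C}$ in \cite{KK}, and holds over $\Bbbk$ by the Lefschetz principle.

\subsection{Syzygies}
Let $V$ be a finite dimensional vector space, $S=\Sym V$, and $P$ a graded $S$-module. The group $K_{t,s}(P)=\Tor_t^S(P,\Bbbk)_{t+s}$ is the homology of the Koszul complex
$$
\wedge^{t+1}V\otimes P_{s-1}\xrightarrow{\ \kappa\ }\wedge^tV\otimes P_s\xrightarrow{\ \kappa\ }\wedge^{t-1}V\otimes P_{s+1}.
$$
If $X\subseteq\nP(V)$ is projectively normal with coordinate ring $R$, then $K_{t,s}(X,\sO_X(1))=K_{t,s}(R)$. \emph{Property $N_{k+2,p}$} means that these groups vanish for $t\leq p$ and $s\geq k+2$.

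\begin{lemma}\label{euler}
Let $I\subseteq I'$ be homogeneous ideals of $S$ such that all first partial derivatives of elements of $I$ lie in $I'$. Then $K_{t,s}(S/I)\to K_{t,s}(S/I')$ is zero whenever $t+s>0$.
\end{lemma}

\begin{proof}
View $\wedge^\bullet V\otimes S$ as the algebra of polynomial differential forms on $V^*$. Then $\kappa$ is contraction with the Euler vector field, so
$$
(t+s)z=\kappa(dz)+d(\kappa z)\qquad\text{for } z\in\wedge^tV\otimes S_s .
$$
If $\kappa z$ has coefficients in $I$, then $d(\kappa z)$ has coefficients in $I'$. Hence $z$ is a boundary modulo $I'$.
\end{proof}

Recall also that an exact sequence $0\to\sF'\to\sF\to\sF''\to0$ of vector bundles yields, for each $j\geq0$, an exact complex
\begin{equation}\label{wedge}
0\to\wedge^j\sF'\to\wedge^j\sF\to\wedge^{j-1}\sF\otimes\sF''\to\wedge^{j-2}\sF\otimes S^2\sF''\to\cdots\to S^j\sF''\to0 .
\end{equation}

\section{Symmetric products and secant bundles}\label{sec:sym}

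\noindent It is convenient to index by the number of points $n=k+1$. From now on we assume
\begin{equation}\label{standing}
n\geq1\quad\text{and}\quad\deg L\geq 2g+2n-1 .
\end{equation}
This persists when $n$ is replaced by a smaller positive integer. We put
$$
V=H^0(C,L),\qquad S=\Sym V,\qquad e=\dim V=r+1=\deg L+1-g\geq g+2n .
$$
Note that $H^1(C,L(-\xi))=0$ for every effective divisor $\xi$ of degree at most $2n$.

\subsection{Bundles on symmetric products}
Let $q=q_n\colon C^n\to C_n$ be the quotient by $\fS_n$, and let $p_u\colon C^n\to C$ be the projections. The map $q$ is finite and flat. Its ramification divisor is the sum $\Delta=\Delta_n=\sum_{u<v}\Delta_{uv}$ of the pairwise diagonals.

For a line bundle $G$ on $C$, the \emph{tautological bundle} $E_{n,G}$ is the direct image of $\sO\boxtimes G$ under the addition map $C_{n-1}\times C\to C_n$. Its fiber at $\xi$ is $H^0(G|_\xi)$. In local coordinates the evaluation map $q^*E_{n,G}\to\bigoplus_u p_u^*G$ is a Vandermonde matrix, so its determinant has divisor $\Delta$.

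The symmetric sections of $q_*G^{\boxtimes n}$ form a line bundle $T_n(G)$, with $q^*T_n(G)=G^{\boxtimes n}$. An alternating function is the Vandermonde determinant times a symmetric function. Hence the alternating sections form the line bundle $\det E_{n,G}$, whose pullback is $G^{\boxtimes n}(-\Delta)$ with its action twisted by the sign character. For $G=\omega_C$ this line bundle is $\omega_{C_n}$. We write
$$
E_n=E_{n,L},\qquad N_n=\det E_n,\qquad A_n=\big(q_*L^{\boxtimes n}(-\Delta)\big)^{\fS_n}.
$$
A symmetric function vanishing on $\Delta$ is divisible by the square of the Vandermonde determinant. So $A_n$ is a line bundle, and
\begin{equation}\label{canonical}
q^*A_n=L^{\boxtimes n}(-2\Delta),\qquad \omega_{C_n}\otimes N_n\cong T_n(\omega_C)\otimes A_n ,
\end{equation}
where the second isomorphism is multiplication of alternating sections. These standard facts hold on every symmetric product and do not use \eqref{standing}.

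By \eqref{standing} there is an exact sequence of vector bundles
\begin{equation}\label{kernel}
0\longrightarrow M_n\longrightarrow V\otimes\sO_{C_n}\longrightarrow E_n\longrightarrow0 .
\end{equation}
Here $M_n$ has fibers $H^0(L(-\xi))$, rank $e-n$ and determinant $N_n^{-1}$. On $C^n\times C^j$, with points written $(x,y)$, let $D=\sum_{u,v}\{x_u=y_v\}$. The K\"unneth formula and base change give an $\fS_n\times\fS_j$-equivariant identification
\begin{equation}\label{push}
R\,\mathrm{pr}_{C^n,*}\big((\sO_{C^n}\boxtimes L^{\boxtimes j})(-D)\big)=q^*M_n^{\otimes j}.
\end{equation}

\begin{lemma}\label{transfer}
Let $j\geq0$ and $m=n+j$. Then for all $i$,
$$
H^i(C_n,\wedge^jM_n\otimes A_n)\cong H^i(C_m,\wedge^nE_{m,\sO_C}\otimes N_m).
$$
\end{lemma}

\begin{proof}
Consider the characters $\chi=1\boxtimes\mathrm{sgn}$ and $\chi'=\mathrm{sgn}\boxtimes1$ of $\fS_n\times\fS_j\subseteq\fS_m$, and denote isotypic parts by superscripts. We have
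\begin{align*}
H^i(C_n,\wedge^jM_n\otimes A_n)&=H^i\big(C^m,L^{\boxtimes m}(-\Delta_n-D)\big)^\chi\\
&=H^i\big(C^m,L^{\boxtimes m}(-\Delta_m)\big)^\chi
=H^i\big(C_m,(q_{m,*}\sO_{C^m})^{\chi'}\otimes N_m\big).
\end{align*}
The first equality follows from \eqref{push}. For the second, a local section that is alternating in $y$ vanishes on the diagonals $\{y_v=y_w\}$, so the direct images of the two line bundles on $C_n\times C_j$ have the same $\chi$-part. The third follows from the description of $q_m^*N_m$ and the projection formula.

It remains to identify $(q_{m,*}\sO)^{\chi'}$ with $\wedge^nE_{m,\sO_C}$, which we do as in Solomon's theorem \cite{So}. Let $W=\Bbbk^m$ be the permutation representation. Then $W$ is induced from the trivial character of $\fS_{m-1}$, and $\wedge^nW$ is induced from $\chi'$. Thus exterior multiplication gives a map of vector bundles
$$
\wedge^nE_{m,\sO_C}=\wedge^n\big((q_{m,*}\sO\otimes W)^{\fS_m}\big)\longrightarrow(q_{m,*}\sO\otimes\wedge^nW)^{\fS_m}=(q_{m,*}\sO)^{\chi'} .
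$$
It is an isomorphism where $q_m$ is \'etale. The stabilizer of a general point of a diagonal is generated by a transposition. This negates one formal coordinate $z$ and one vector $w_1$ of a suitable basis of $W$, and fixes the other coordinates and basis vectors. At the image of that point, the $n$-fold wedge products of $zw_1,w_2,\dots,w_m$ are a basis of both sides. So the map is an isomorphism in codimension one, and therefore everywhere.
\end{proof}

\subsection{The secant bundle and its boundary}
For an effective divisor $\xi$ of degree at most $2n$, let $\spn{\xi}=H^0(L|_\xi)^*\subseteq V^*$. The total space of $E_n^*$ is the nonsingular variety
$$
Y=Y_n=\{(\xi,\varphi)\in C_n\times V^*\mid\varphi\in\spn{\xi}\}
$$
of dimension $2n$. Let $\pi\colon Y\to C_n$ and $\beta\colon Y\to V^*$ be the projections. The map $\beta$ is proper, and its image $X_n$ is the affine cone over $\Sigma_{n-1}$. We set $Y_0=X_0=\{0\}$. The image of the finite morphism
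$$
\nu\colon Y_{n-1}\times C\longrightarrow Y_n,\qquad ((\eta,\varphi),x)\longmapsto(\eta+x,\varphi),
$$
is a prime divisor $Z\subseteq Y$.

\begin{proposition}\label{geometry}
With this notation:
\begin{enumerate}
\item $\beta^{-1}(X_{n-1})=Z$ as sets, and $\beta$ is injective on $Y\setminus Z$.
\item There is a map $\mu\colon A_n\to S^nE_n$ such that the induced map $\pi^*A_n\to\sO_Y$ is an isomorphism onto $\sO_Y(-Z)$.
\item For $f\in H^0(A_n)$, the function $\mu(f)$ on $Y$ is the pullback of a polynomial on $V^*$.
\item The pair $(Y,Z)$ is log canonical.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\xi\in C_n$, and let $\eta\neq\xi$ be effective of degree at most $n$. Computing inside $\spn{\xi+\eta}$ gives $\spn\xi\cap\spn\eta=\spn{\gcd(\xi,\eta)}$. So $(\xi,\varphi)\in Z$ for every $\varphi$ in this intersection. Since $\beta(Z)=X_{n-1}$, both claims follow.

\smallskip\noindent
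(2) For $x\in C^n$ write $\xi=\sum x_u$. Let $F_u\subseteq q^*E_n$ be the line subbundle whose fiber is the kernel of $H^0(L|_\xi)\to H^0(L|_{\xi-x_u})$. Then $F_u=p_u^*L(-\sum_{v\neq u}\Delta_{uv})$, and the composite
\begin{equation}\label{vandermonde}
\textstyle\bigoplus_uF_u\longrightarrow q^*E_n\longrightarrow\bigoplus_up_u^*L
\end{equation}
is the sum of the inclusions. The determinant of the composite has divisor $2\Delta$, and that of the second map has divisor $\Delta$. Hence that of the first map has divisor $\Delta$ as well.

Let $Y'=Y\times_{C_n}C^n$, and let $Y''$ be the total space of $\bigoplus F_u^*$, with coordinate hyperplane bundles $H_1,\dots,H_n$. The projection and the transpose of the first map in \eqref{vandermonde} give morphisms of nonsingular varieties
$$
Y\xleftarrow{\ \rho\ }Y'\xrightarrow{\ \gamma\ }Y'',
$$
with $\rho$ finite and $\gamma$ birational. The divisor $Z_u=\gamma^*H_u$ is the subbundle $\{\varphi\in\spn{\xi-x_u}\}$. The $Z_u$ are the components of $\rho^{-1}(Z)$, and $\rho$ is \'etale at their generic points. Therefore $\rho^*Z=\sum Z_u$, and this divisor is cut out by the multiplication map
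$$
q^*A_n=L^{\boxtimes n}(-2\Delta)=F_1\otimes\cdots\otimes F_n\longrightarrow S^nq^*E_n .
$$
Away from $\Delta$ we have $q^*E_n=\bigoplus p_u^*L$, and the map is $s_1\otimes\cdots\otimes s_n\mapsto s_1\cdots s_n$. So it is equivariant, and it descends to the required map $\mu$.

\smallskip\noindent
(3) A section $f\in H^0(A_n)\subseteq(V^{\otimes n})^{\fS_n}$ is a symmetric $n$-linear form on $V^*$ such that $f(\varphi_1,\dots,\varphi_n)=0$ whenever $\varphi_u\in\spn{x_u}$ for all $u$ and two of the $x_u$ coincide. A general point of $Y$ has the form $(\sum x_u,\varphi)$, with distinct $x_u$ and $\varphi=\sum\varphi_u$, $\varphi_u\in\spn{x_u}$. The value of $\mu(f)$ there is $f(\varphi_1,\dots,\varphi_n)$. By multilinearity this equals $f(\varphi,\dots,\varphi)/n!$, which is a polynomial in $\varphi$.

\smallskip\noindent
(4) Let $\Delta'$ be the pullback of $\Delta$ to $Y'$. It is the Jacobian divisor of $\rho$, and by the computation in (2) it is also that of $\gamma$. (This is the mechanism behind the crepancy of the Hilbert--Chow morphism of a surface.) Hence
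$$
\textstyle\rho^*(K_Y+Z)=K_{Y'}+\sum Z_u-\Delta'=\gamma^*\big(K_{Y''}+\sum H_u\big).
$$
So every discrepancy of $(Y',\sum Z_u-\Delta')$ is a discrepancy of the simple normal crossing pair $(Y'',\sum H_u)$, and is at least $-1$. Now apply (S1).
\end{proof}

\section{Two vanishing theorems on symmetric products}\label{sec:van}

\noindent An effective divisor $\eta$ on $C$ is \emph{special} if $H^0(\omega_C(-\eta))\neq0$. The canonical system has dimension $g-1$, and each of its members has finitely many subdivisors. So the special divisors of a given degree form a closed set of dimension at most $g-1$, which is empty if $g=0$. The next lemma allows us to discard them.

\begin{lemma}\label{discard}
Let $\sF$ be a vector bundle on a nonsingular variety $X$, and let $W\subseteq X$ be a closed subset of codimension greater than $b$. Suppose that $f\colon X\setminus W\to U$ is a smooth projective morphism, and that the restriction of $\sF$ to each fiber has no cohomology in degrees $\leq b$. Then $H^b(X,\sF)=0$.
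\end{lemma}

\begin{proof}
The depth of $\sF$ along $W$ exceeds $b$. So $H^b_W(X,\sF)=0$, and $H^b(X,\sF)$ injects into $H^b(X\setminus W,\sF)$. The latter group vanishes because $R^if_*\sF=0$ for $i\leq b$, by base change.
\end{proof}

\begin{theorem}\label{van1}
Suppose that $\deg L\geq 2g+2n-1+p$ with $p\geq0$. Then
$$
H^i(C_n,\wedge^jM_n\otimes A_n)=0\qquad\text{for } i>0 \text{ and } 0\leq j\leq i+p .
$$
\end{theorem}

\begin{proof}
We may assume $i\leq n$. Put $b=n-i$ and $a=e-n-j$. Then $0\leq b<n$ and
$$
a-b=e-2n-(j-i)\geq g .
$$
We have $(\wedge^jM_n)^*=\wedge^aM_n\otimes N_n$. So Serre duality and \eqref{canonical} give
\begin{equation}\label{serre}
H^i(C_n,\wedge^jM_n\otimes A_n)^*\cong H^b(C_n,\wedge^aM_n\otimes T_n(\omega_C)).
\end{equation}
The right side is a direct summand of $H^b(C^n,q^*M_n^{\otimes a}\otimes\omega_C^{\boxtimes n})$, which by \eqref{push} equals
$$
H^b\big(C^n\times C^a,(\omega_C^{\boxtimes n}\boxtimes L^{\boxtimes a})(-D)\big).
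$$
The points $(x,y)$ for which $\eta=\sum y_v$ is special form a set of codimension at least $a-g+1>b$. If $\eta$ is not special, our line bundle restricts on $C^n\times\{y\}$ to $\omega_C(-\eta)^{\boxtimes n}$. By the K\"unneth formula this has cohomology only in degree $n>b$. Lemma \ref{discard}, applied to the projection to $C^a$, finishes the proof.
\end{proof}

The inclusion $\sO_{C_m}\subseteq E_{m,\sO_C}$ is split by $1/m$ times the trace. Thus $E_{m,\sO_C}=\sO_{C_m}\oplus Q_m$.

\begin{theorem}\label{van2}
If $0\leq i<m+n-e$, then $H^i(C_m,\wedge^nQ_m\otimes N_m)=0$.
\end{theorem}

\begin{proof}
Since $e\geq g+n$, we have $i<m-g$. So the special divisors have codimension greater than $i$ in $C_m$. The Abel--Jacobi map makes their complement a $\nP^{m-g}$-bundle over an open subset of $\Pic^m(C)$. By Lemma \ref{discard}, it suffices to show that $\wedge^nQ_m\otimes N_m$ has no cohomology in degrees $\leq i$ on a fiber $P=|\xi|\cong\nP^{m-g}$.

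The universal divisor in $P\times C$ has ideal sheaf $\sO_P(-1)\boxtimes\sO_C(-\xi)$. For any line bundle $G$ on $C$ we therefore have an exact sequence
\begin{multline*}
0\to H^0(G(-\xi))\otimes\sO_P(-1)\to H^0(G)\otimes\sO_P\to E_{m,G}|_P\\
\to H^1(G(-\xi))\otimes\sO_P(-1)\to H^1(G)\otimes\sO_P\to0 .
\end{multline*}
For $G=L$ it shows that $N_m|_P$ has degree $\chi(L(-\xi))=e-m$. For $G=\sO_C$ it becomes
$$
0\longrightarrow Q_m|_P\longrightarrow\sO_P(-1)^{\oplus(m+g-1)}\longrightarrow\sO_P^{\oplus g}\longrightarrow0 .
$$
By \eqref{wedge}, the bundle $(\wedge^nQ_m\otimes N_m)|_P$ has a right resolution whose term in degree $\ell\geq0$ is a sum of copies of $\sO_P(\ell-n+e-m)$. For $\ell\leq i$ this line bundle is negative, so it has no cohomology in degrees below $\dim P$. As $i<\dim P$, the claim follows.
\end{proof}

\section{Syzygies and singularities of the secant varieties}\label{sec:proofs}

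\noindent Let $I_n\subseteq S$ be the ideal of $X_n$, and let $R_n=S/I_n$. Thus $R_0=\Bbbk$, and $R_{k+1}$ is the homogeneous coordinate ring of $\Sigma_k$. Using Proposition \ref{geometry} (2), we define a graded $S$-module
$$
J_n=H^0(Y,\sO_Y(-Z))=\bigoplus_{\ell\geq0}H^0(C_n,S^\ell E_n\otimes A_n),
$$
in which the $\ell$-th summand has degree $n+\ell$.

\begin{proposition}\label{koszulJ}
We have $H^i(Y,\sO_Y(-Z))=0$ for $i>0$. Moreover, for all integers $t$ and $i$,
$$
K_{t,n+i}(J_n)\cong H^i(C_n,\wedge^{t+i}M_n\otimes A_n).
$$
\end{proposition}

\begin{proof}
From \eqref{wedge} and \eqref{kernel} we get exact complexes
$$
0\to\wedge^jM_n\otimes A_n\to\wedge^jV\otimes A_n\to\wedge^{j-1}V\otimes E_n\otimes A_n\to\cdots\to S^jE_n\otimes A_n\to0 .
$$
Suppose that $S^\ell E_n\otimes A_n$ has no higher cohomology for $\ell<j$. Then for $i>0$,
$$
H^i(S^jE_n\otimes A_n)\cong H^{i+j}(\wedge^jM_n\otimes A_n)=0
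$$
by Theorem \ref{van1}. This proves the first claim by induction on $j$. The complex is therefore an acyclic resolution of $\wedge^jM_n\otimes A_n$. Its global sections form the Koszul complex of $J_n$ in total degree $n+j$, which gives the second claim. (For $t+i<0$ both sides are zero.)
\end{proof}

\subsection{Projective normality and property $N_{k+2,p}$}

\begin{theorem}\label{normal}
Under the assumption \eqref{standing}:
\begin{enumerate}
\item $R_n=H^0(Y_n,\sO_{Y_n})$ and $J_n=I_{n-1}/I_n$. In particular, $R_n$ is normal.
\item For $t+s>0$ there is an exact sequence
$$
0\longrightarrow K_{t+1,s-1}(R_{n-1})\longrightarrow K_{t,s}(J_n)\longrightarrow K_{t,s}(R_n)\longrightarrow0 .
$$
\item If $t+s>0$ and $K_{t,s}(R_n)\neq0$, then $n\leq s\leq2n$. If in addition $t\leq p$ and $\deg L\geq2g+2n-1+p$, then $s=n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Pullback by $\beta$ embeds $R_n$ in $H^0(\sO_{Y_n})$. Proposition \ref{koszulJ} and Theorem \ref{van1} give $K_{0,s}(J_n)=0$ for $s>n$, so $J_n$ is generated by $H^0(A_n)$. By Proposition \ref{geometry} (3), it follows that $J_n\subseteq R_n$. On the other hand, $J_n$ is the kernel of the map of $S$-algebras
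$$
\nu^*\colon H^0(\sO_{Y_n})\longrightarrow H^0(\sO_{Y_{n-1}\times C})=H^0(\sO_{Y_{n-1}})=R_{n-1}.
$$
The last equality is clear for $n=1$, and holds by induction in general. The subring $R_n$ contains the kernel of $\nu^*$ and maps onto its target. Hence $R_n=H^0(\sO_{Y_n})$ and $J_n=I_{n-1}/I_n$. Finally, the ring of regular functions on a nonsingular variety is normal.

\smallskip\noindent
(2) Let $f\in I_n$, $\varphi\in X_{n-1}$ and $\psi\in X_1$. The line $\varphi+\Bbbk\psi$ lies in $X_n$, so $\partial_\psi f(\varphi)=0$. Since $X_1$ spans $V^*$, all first partial derivatives of $f$ lie in $I_{n-1}$. By Lemma \ref{euler}, the long exact Koszul sequence of $0\to J_n\to R_n\to R_{n-1}\to0$ breaks into the stated short ones.

\smallskip\noindent
(3) By (2) and Proposition \ref{koszulJ}, $K_{t,s}(R_n)$ is a quotient of $H^{s-n}(C_n,\wedge^{t+s-n}M_n\otimes A_n)$. The first claim holds because $\dim C_n=n$, and the second follows from Theorem \ref{van1}.
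\end{proof}

Taking $n=k+1$, we see that $\Sigma_k$ is normal and projectively normal, and that Theorem \ref{main2} (2) holds.

\subsection{Singularities}\label{sub:sing}

\begin{proof}[Proof of Theorem \ref{main1}]
Normality has just been proved, and $\Sigma_0$ is nonsingular. So let $k\geq1$ and $n=k+1$. Remove the zero section from $Y$ and the origin from $X_n$, and divide by $\mathbb{G}_m$. We obtain
$$
\bar\pi\colon B=\nP(E_n)\longrightarrow C_n,\qquad\bar\beta\colon B\longrightarrow\Sigma_k,
$$
and a prime divisor $\bar Z\subseteq B$. By Proposition \ref{geometry}, the pair $(B,\bar Z)$ is log canonical, and $\bar\beta$ restricts to a bijection $B\setminus\bar Z\to\Sigma_k\setminus\Sigma_{k-1}$. This bijection is an isomorphism by Zariski's main theorem. Since $\Sigma_{k-1}$ has codimension two, $\bar Z$ is the unique exceptional divisor.

As $X_n$ is affine, Proposition \ref{koszulJ} and Theorem \ref{normal} (1) say that $R\beta_*\sO_Y(-Z)=I_{X_{n-1}|X_n}$. By flat base change along $X_n\setminus\{0\}\to\Sigma_k$, we get
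$$
R\bar\beta_*\sO_B(-\bar Z)=I_{\Sigma_{k-1}|\Sigma_k}.
$$
Now $B$ is nonsingular, $\bar Z$ is Du Bois by (S2), and $\Sigma_{k-1}$ is Du Bois by induction. Hence $\Sigma_k$ is Du Bois by (S3).

We turn to the trichotomy. We have $\omega_B=\sO_B(-n)\otimes\bar\pi^*(\omega_{C_n}\otimes N_n)$. So Proposition \ref{geometry} (2) and \eqref{canonical} give
$$
\sO_B(\bar Z)=\sO_B(n)\otimes\bar\pi^*A_n^{-1},\qquad\omega_B(\bar Z)=\bar\pi^*T_n(\omega_C).
$$
The divisor $\bar Z$ is covered by the curves $F=\{(\eta+x,[\varphi])\mid x\in C\}$, where $\eta\in C_k$ and $0\neq\varphi\in\spn\eta$. They are contracted by $\bar\beta$. Lifting $x\mapsto\eta+x$ to $C^n$, we compute
$$
-\bar Z\cdot F=\deg L-2k>0,\qquad(K_B+\bar Z)\cdot F=2g-2 .
$$
Let $\Gamma$ be a boundary such that $K_{\Sigma_k}+\Gamma$ is $\nQ$-Cartier, and let $\Gamma'$ be its strict transform. Write $\bar\beta^*(K_{\Sigma_k}+\Gamma)=K_B+\Gamma'+\lambda\bar Z$. Intersecting with a general $F$ gives
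\begin{equation}\label{discrepancy}
(1-\lambda)(\deg L-2k)+\Gamma'\cdot F=2-2g,\qquad\text{where }\Gamma'\cdot F\geq0 .
\end{equation}

If $g\geq2$, then \eqref{discrepancy} forces $\lambda>1$. So no pair $(\Sigma_k,\Gamma)$ is log canonical.

If $g=1$, then $K_B+\bar Z\sim0$, and hence $K_{\Sigma_k}\sim0$. For $\Gamma=0$, equation \eqref{discrepancy} gives $\lambda=1$. So $\Sigma_k$ is Calabi--Yau and log canonical, and it is not log terminal.

If $g=0$, then $C_n=\nP^n$, and $\Cl(\Sigma_k)=\Pic(B)/\mathbb{Z}\bar Z$ has rank one. Thus every Weil divisor on $\Sigma_k$ is $\nQ$-linearly equivalent to a multiple of the hyperplane class. The class $-K_{\Sigma_k}$ is the image of $\bar\pi^*T_n(\omega_C^{-1})=\bar\pi^*\sO_{\nP^n}(2)$. It contains a nonzero effective divisor, so it is ample. For $\Gamma=0$, equation \eqref{discrepancy} gives $\lambda<1$. Since $B$ is nonsingular and $(B,\bar Z)$ is log canonical, all discrepancies of $(B,\lambda\bar Z)$ exceed $-1$. So $\Sigma_k$ is a log terminal Fano variety.

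The three conclusions exclude one another, which proves the converse implications.
\end{proof}

\subsection{Betti numbers, the Cohen--Macaulay property, and regularity}
This subsection does not use the previous one.

\begin{proof}[Proof of Theorem \ref{main3}]
Fix $m>0$. We show by induction on $n=0,1,\dots,k+1$ that
\begin{equation}\label{betti}
\dim K_{t,s}(R_n)=h^{s-n}(C_m,\wedge^nQ_m\otimes N_m)\qquad\text{whenever }t+s=m .
\end{equation}
The group $H^s(N_m)$ is the alternating part of $H^s(C^m,L^{\boxtimes m})$. It is $\wedge^mV$ for $s=0$ and zero otherwise, and the same is true of $K_{t,s}(\Bbbk)$. This settles the case $n=0$.

Let $n\geq1$. We apply in turn Theorem \ref{normal} (2), Proposition \ref{koszulJ} with Lemma \ref{transfer}, and the splitting $E_{m,\sO_C}=\sO_{C_m}\oplus Q_m$:
\begin{align*}
\dim K_{t,s}(R_n)+\dim K_{t+1,s-1}(R_{n-1})&=\dim K_{t,s}(J_n)\\
&=h^{s-n}(\wedge^nE_{m,\sO_C}\otimes N_m)\\
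&=h^{s-n}(\wedge^nQ_m\otimes N_m)+h^{s-n}(\wedge^{n-1}Q_m\otimes N_m).
\end{align*}
(For $m<n$, both sides of the middle equality are zero.) The second summands at the two ends agree by induction, so the first summands agree too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $n=k+1$. The codimension of $\Sigma_k$ is $c=e-2n=r-2k-1$. Normality and assertion (2) were proved in Theorem \ref{normal}.

\smallskip\noindent
(1) Let $t>c$ and $s\geq0$, and put $m=t+s$. The inequality $t>c$ is equivalent to $s-n<m+n-e$. So $K_{t,s}(R_n)=0$ by \eqref{betti} and Theorem \ref{van2}. Thus $R_n$ has projective dimension at most $c$, and it is Cohen--Macaulay by the Auslander--Buchsbaum formula.

\smallskip\noindent
(4) We have $K_{c+1,2n-1}(R_{n-1})=0$, by Theorem \ref{normal} (3) if $n\geq2$ and trivially if $n=1$. Theorem \ref{normal} (2), Proposition \ref{koszulJ} and the duality \eqref{serre} now give
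$$
K_{c,2n}(R_n)\cong H^n(C_n,\wedge^{e-n}M_n\otimes A_n)\cong H^0(C_n,T_n(\omega_C))^*=\big(S^nH^0(C,\omega_C)\big)^* .
$$
This space has dimension $\binom{g+k}{k+1}$. Since $R_n$ is Cohen--Macaulay of dimension at least two, the dual of its minimal resolution is a minimal resolution of
$$
\Ext^c_S(R_n,S(-e))=\bigoplus_\ell H^0(\omega_{\Sigma_k}(\ell)).
$$
So the space of minimal generators of this module in degree $\ell$ is $K_{c,2n-\ell}(R_n)^*$. It is zero for $\ell<0$ by Theorem \ref{normal} (3). Hence $H^0(\omega_{\Sigma_k})\cong K_{c,2n}(R_n)^*$.

\smallskip\noindent
(3) As $R_n$ has depth at least two, $\reg(\sO_{\Sigma_k})$ is the largest $s$ for which some $K_{t,s}(R_n)$ is nonzero. If $g\geq1$, this is $2n$ by Theorem \ref{normal} (3) and assertion (4). If $g=0$, then $\deg L=2n-1+c$, so Theorem \ref{normal} (3) applies with $p=c$. Thus every nonzero $K_{t,s}(R_n)$ with $t+s>0$ has $s=n$. Such a group exists unless $\Sigma_k=\nP^r$.
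\end{proof}

\begin{example}
For $g=0$ we have $C_m=\nP^m$, $Q_m=\sO(-1)^{\oplus(m-1)}$ and $N_m=\sO(e-m)$. Formula \eqref{betti} gives
$$
\dim K_{t,n}(R_n)=\binom{t+n-1}{n}\binom{e-n}{t+n}.
$$
As expected, these are the Eagon--Northcott numbers of an $(n+1)\times(e-n)$ Hankel matrix.
\end{example}

\section{Open problems}\label{sec:open}

\noindent Theorem \ref{main3} uses characteristic zero in Lemma \ref{euler}, in the splitting of $E_{m,\sO_C}$, and in the passage to isotypic parts. The proof of Theorem \ref{van2} does not use it.

\begin{problem}
Does Theorem \ref{main3}, or a variant of it, hold in positive characteristic?
\end{problem}

Both sides of Theorem \ref{main3} still make sense when $C$ is replaced by a surface and $C_m$ by its Hilbert scheme of $m$ points.

\begin{problem}
Which Betti numbers of the secant varieties of a sufficiently positively embedded surface are given by the same formula?
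\end{problem}

\begin{thebibliography}{99}

\bibitem{AP} D.~Agostini and J.~Park, \emph{Determinantal ideals of secant varieties}, arXiv:2510.01895.

\bibitem{AM} R.~Ahangari Maleki, \emph{The Golod property for powers of ideals and Koszul ideals}, arXiv:1510.04435.

\bibitem{Be} A.~Bertram, \emph{Moduli of rank-2 vector bundles, theta divisors, and the geometry of curves in projective space}, J. Differential Geom. \textbf{35} (1992).

\bibitem{CKP} J.~Choe, S.~Kwak and J.~Park, \emph{Syzygies of secant varieties of smooth projective curves and gonality sequences}, arXiv:2307.03405.

\bibitem{CLPS} D.~Choi, J.~Lacini, J.~Park and J.~Sheridan, \emph{Singularities and syzygies of secant varieties of smooth projective varieties}, arXiv:2502.19703.

\bibitem{CS} C.-C.~Chou and L.~Song, \emph{Singularities of secant varieties}, Int. Math. Res. Not. (2018).

\bibitem{EL} L.~Ein and R.~Lazarsfeld, \emph{The gonality conjecture on syzygies of algebraic curves of large degree}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{122} (2015).

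\bibitem{ENP1} L.~Ein, W.~Niu and J.~Park, \emph{Singularities and syzygies of secant varieties of nonsingular projective curves}, Invent. Math. \textbf{222} (2020).

\bibitem{ENP2} L.~Ein, W.~Niu and J.~Park, \emph{Some local and global properties of secant varieties of nonsingular projective curves}, arXiv:2604.26054.

\bibitem{Fi} T.~Fisher, \emph{The higher secant varieties of an elliptic normal curve}, preprint.

\bibitem{GBH} H.-C.~Graf von Bothmer and K.~Hulek, \emph{Geometric syzygies of elliptic normal curves and their secant varieties}, Manuscripta Math. \textbf{113} (2004).

\bibitem{Gr} M.~Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. \textbf{19} (1984).

\bibitem{He} J.~Herzog, \emph{Canonical Koszul cycles}, Aportaciones Mat. Notas Investigaci\'on \textbf{6} (1992).

\bibitem{HH} J.~Herzog and C.~Huneke, \emph{Ordinary and symbolic powers are Golod}, Adv. Math. \textbf{246} (2013).

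\bibitem{KK} J.~Koll\'ar and S.~Kov\'acs, \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{Ra} J.~Rathmann, \emph{An effective bound for the gonality conjecture}, arXiv:1604.06072.

\bibitem{SS} J.~Sidman and S.~Sullivant, \emph{Prolongations and computational algebra}, Canad. J. Math. \textbf{61} (2009).

\bibitem{SV} J.~Sidman and P.~Vermeire, \emph{Syzygies of the secant variety of a curve}, Algebra Number Theory \textbf{3} (2009).

\bibitem{So} L.~Solomon, \emph{Invariants of finite reflection groups}, Nagoya Math. J. \textbf{22} (1963).

\bibitem{Ul} B.~Ullery, \emph{On the normality of secant varieties}, Adv. Math. \textbf{288} (2016).

\bibitem{Vo} C.~Voisin, \emph{Green's generic syzygy conjecture for curves of even genus lying on a $K3$ surface}, J. Eur. Math. Soc. \textbf{4} (2002).

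\bibitem{We} J.~Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
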